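\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\debar}{\bar{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}
\title[Pluriharmonic Generators]{Uniform Algebras with Pluriharmonic Generators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samuelsson and Wold proved that, on the bidisk and on suitable domains in $\C^n$, the coordinates and finitely many pluriharmonic functions generate all continuous functions unless the generators are holomorphic on a common disk. We give a short proof that uses neither stratifications nor approximation on totally real manifolds. It rests on one observation: on a nontrivial polynomially convex set of antisymmetry, a locally defined holomorphic function with real values has no strict local minimum. The proof covers polydisks of every dimension. We also obtain a short proof of their maximality theorem on the torus.
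\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems in one variable say that analyticity is the only obstacle to uniform approximation. By Wermer's maximality theorem \cite{Wermer}, a continuous function on the circle $b\D$ either extends holomorphically to the disk $\D$ or generates $\cC(b\D)$ together with $z$. By a theorem of \v{C}irka \cite{Cirka} (see also \cite{AxlerShields}), a continuous function on $\overline\D$ that is harmonic but not holomorphic in $\D$ generates $\cC(\overline\D)$ together with $z$. Following work of Izzo \cite{Izzo93,Izzo95}, Samuelsson and Wold \cite{SW} extended both results to several variables. This article gives short proofs of their three theorems.

We write $PH(\Omega)$ for the complex-valued pluriharmonic functions on $\Omega\subset\C^n$, and $\Gamma^2$ for the torus $(b\D)^2$. Given $h=(h_1,\dots,h_N)$, the uniform algebra on a compact set $K$ generated by $z_1,\dots,z_n,h_1,\dots,h_N$ is denoted by $[z,h]_K$.

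\begin{theorem}\label{polydisk}
Let $h_1,\dots,h_N\in PH(\D^n)\cap\cC^1(\overline{\D}{}^n)$. If $\overline{\D}{}^n$ contains no holomorphic disk on which $h$ is holomorphic, then $[z,h]_{\overline{\D}{}^n}=\cC(\overline{\D}{}^n)$.
\end{theorem}

\begin{theorem}\label{maximality}
Let $h_1,\dots,h_N\in PH(\D^2)\cap\cC(\overline{\D}{}^2)$. If $[z,h]_{\Gamma^2}\neq\cC(\Gamma^2)$, then $h$ is holomorphic on a nonempty open piece $Z$ of an algebraic curve, with $Z\subset\overline{\D}{}^2\setminus\Gamma^2$ and $\overline Z\setminus Z\subset\Gamma^2$.
\end{theorem}

\begin{theorem}\label{domain}
Let $\Omega\subset\C^n$ be a bounded domain with $\cC^1$ boundary and polynomially convex closure. Let $h_1,\dots,h_N\in PH(\Omega)\cap\cC(\overline\Omega)$ satisfy $[z,h]_{b\Omega}=\cC(b\Omega)$. If $\Omega$ contains no holomorphic disk on which $h$ is holomorphic, then $[z,h]_{\overline\Omega}=\cC(\overline\Omega)$.
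\end{theorem}

In \cite{SW}, Theorem \ref{polydisk} is proved for $n=2$. Theorem \ref{maximality} is stated there for continuous functions on $\Gamma^2$ that extend pluriharmonically to $\D^2$. This is the same hypothesis, since by the maximum principle the dilates of such an extension converge uniformly on $\overline{\D}{}^2$.

The original proofs of Theorems \ref{polydisk} and \ref{domain} stratify the graph of $h$ according to the rank of $\debar h$. They then pass from one totally real stratum to the next with an approximation theorem from \cite{Manne,MOW}. The bidisk needs a further analysis of zero sets in its boundary. The refinements of Theorem \ref{domain} by Izzo, Samuelsson Kalm and Wold \cite{ISW} and by Gorai and Mondal \cite{GM} rely on that proof, and Izzo's related theorem on real-analytic generators \cite{Izzo17} also proceeds by stratification. In \cite{GM}, stratifying the graph over the boundary is identified as the main difficulty in higher dimensions.

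Here all of this is replaced by one explicit function. Write $h=f+\bar g$ near a point $a$, with $f,g$ holomorphic and $g(a)=0$. Then $\sum g_j(z)(w_j-f_j(z))$ is holomorphic in $(z,w)$ and equals $|g|^2$ on the graph $w=h(z)$. If $h$ is holomorphic on no disk, this function has a strict local minimum on the graph over $a$, whatever the rank of $\debar h(a)$ may be. Section \ref{core} shows that such a minimum cannot occur on a nontrivial set of antisymmetry.

The ingredients have a history. Proposition \ref{anti} uses de Branges' extreme point argument \cite{deBranges}, in the form that underlies Bishop's antisymmetric decomposition \cite{Bishop,Glicksberg}. Antisymmetric sets have been applied to algebras of the present kind in, for instance, \cite{AxlerShields,ClosIzzo}. Lemma \ref{bump} uses Manne's technique \cite{Manne}, also central to \cite{SW}, of globalizing Gaussian approximants by solving a Cousin problem with small data. The simplification is that Gaussians in a single real variable suffice, so the set itself needs no smooth structure.

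\section{Proof of an antisymmetry principle}\label{core}

For a compact set $X\subset\C^m$, let $\widehat X$ be its polynomial hull and $\cP(X)$ the closure of the polynomials in $\cC(X)$. We use two textbook facts; see \cite[Section 2.7 and Corollary 4.2.6]{Hormander}. First, a polynomially convex compact set $X$ has a basis of pseudoconvex neighborhoods, and every function holomorphic near $X$ belongs to $\cP(X)$ (Oka--Weil). Second, on a pseudoconvex open set every smooth $\debar$-closed $(0,1)$-form is $\debar$ of a smooth function.

A \emph{barrier} for a set $E\subset\C^m$ at $p\in E$ is a function $u$, holomorphic in a neighborhood of $p$ in $\C^m$, such that $u(p)=0$ and $u$ is real and positive at all other points of $E$ near $p$.

\begin{lemma}\label{bump}
Let $E\subset\C^m$ be a polynomially convex compact set with more than one point. If $E$ has a barrier at some point, then $\cP(E)$ contains a nonconstant real-valued function.
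\end{lemma}

\begin{proof}
Let $u$ be a barrier at $p$. Take a ball $B$ about $p$ so small that $E\not\subset B$, that $u$ is holomorphic in $B$, and that $u>0$ on $E\cap B\setminus\{p\}$. Let $\chi\in\cC_0^\infty(B)$ be real and equal to $1$ near $p$, and put $S=\supp d\chi$. Choose $c>0$ with $u>c$ on the compact set $E\cap S$.

Let $\varphi(t)=\max(c-|t|,0)$. The entire functions
\[
\varphi_k(\zeta)=\sqrt{k/\pi}\int_{-c}^{c}\varphi(t)\,e^{-k(\zeta-t)^2}\,dt
\]
tend to $\varphi$ uniformly on $\R$. They tend to $0$ locally uniformly in the sector $\Sigma=\{\re\zeta-c>|\im\zeta|\}$, because there
\[
\re(\zeta-t)^2\geq(\re\zeta-c)^2-(\im\zeta)^2>0\quad\text{for }|t|\leq c.
\]

The open set $(\C^m\setminus S)\cup u^{-1}(\Sigma)$ contains $E$, so it contains a pseudoconvex neighborhood $W$ of $E$. By the Cauchy estimates, the forms
\[
\alpha_k=\debar\bigl(\chi\,\varphi_k(u)\bigr)=\varphi_k(u)\,\debar\chi,
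\]
extended by zero outside $B$, tend to $0$ in the $\cC^\infty$ topology on $W$. Now $\debar$ maps $\cC^\infty(W)$ onto the Fr\'echet space of smooth $\debar$-closed $(0,1)$-forms. The open mapping theorem therefore gives $v_k\to0$ in $\cC^\infty(W)$ with $\debar v_k=\alpha_k$.

The functions $\chi\,\varphi_k(u)-v_k$ are holomorphic in $W$, so they belong to $\cP(E)$. Since $u$ is real on $E\cap B$, they converge uniformly on $E$ to $\chi\,\varphi(u)$. This limit is real, equals $c$ at $p$, and vanishes on $E\setminus B$.
\end{proof}

\begin{proposition}\label{anti}
Let $X\subset\C^m$ be a polynomially convex compact set with $\cP(X)\neq\cC(X)$. Then there is a nonempty compact set $E\subset X$ such that
\begin{itemize}
\item[(i)] $\cP(E)\neq\cC(E)$,
\item[(ii)] every real-valued function in $\cP(E)$ is constant, and
\item[(iii)] $E$ has no barrier at any point.
\end{itemize}
\end{proposition}

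\begin{proof}
By the Hahn--Banach and Krein--Milman theorems, the unit ball in the space of measures on $X$ annihilating the polynomials has an extreme point $\mu$, and $\|\mu\|=1$. Let $E\subset X$ be the polynomial hull of $\supp\mu$. Then $\mu$ annihilates $\cP(E)$, which gives (i).

For (ii) it suffices to consider $\psi\in\cP(E)$ with $0<\psi<1$. The measures $\psi\mu$ and $(1-\psi)\mu$ annihilate the polynomials, their sum is $\mu$, and their norms add up to $1$. As $\mu$ is extreme, $\psi\mu$ is a multiple of $\mu$. So $\psi$ is constant on $\supp\mu$, and hence on its hull $E$.

By (i), $E$ has more than one point, so (iii) follows from (ii) and Lemma \ref{bump}.
\end{proof}

\section{Preliminaries}

Let $\cG_h(K)$ be the graph of $h$ over $K$, in $\C^n\times\C^N$ with coordinates $(z,w)$. Projection to $K$ identifies $\cP(\cG_h(K))$ with $[z,h]_K$.

\subsection{Pluriharmonic functions}

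On a simply connected domain $U$, a pluriharmonic map can be written as $h=f+\bar g$ with $f,g\colon U\to\C^N$ holomorphic, and we may arrange that $g$ vanishes at any given point. The function
\begin{equation}\label{u}
u(z,w)=\sum_{j=1}^N g_j(z)\bigl(w_j-f_j(z)\bigr)
\end{equation}
is holomorphic in $U\times\C^N$, and $u(z,h(z))=|g(z)|^2$.

\begin{lemma}\label{discrete}
If $U$ contains no holomorphic disk on which $h=f+\bar g$ is holomorphic, then the level sets of $g$ are discrete.
\end{lemma}

\begin{proof}
A level set that is not discrete is an analytic set of positive dimension, so it contains a holomorphic disk. On this disk $h-f$ is constant.
\end{proof}

\subsection{Polynomial convexity}

We need Rossi's local maximum principle \cite{Rossi}, \cite[Theorem III.8.2]{Gamelin} in the following form. Let $K\subset\C^m$ be compact, let $B$ be a convex open set with $\overline B\cap K=\emptyset$, and let $F$ be holomorphic near $\widehat K\cap\overline B$. Then
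\begin{equation}\label{rossi}
|F(p)|\leq\max_{\widehat K\cap bB}|F|\quad\text{for }p\in\widehat K\cap B,
\end{equation}
where a maximum over the empty set is read as $0$. The usual statement concerns polynomials; it extends to $F$ by Oka--Weil, since $\widehat K\cap\overline B$ is polynomially convex.

The next lemma is due to Samuelsson and Wold, who derive it from the approximation theorem for plurisubharmonic functions in \cite{FW}. We prove it directly. The inward translation that we use also appears in \cite{FW,GM}.

\begin{lemma}\label{graph}
Let $\Omega$ be $\D^n$ or a domain as in Theorem \ref{domain}, and let $h_1,\dots,h_N\in PH(\Omega)\cap\cC(\overline\Omega)$. Then $X=\cG_h(\overline\Omega)$ is polynomially convex.
\end{lemma}

\begin{proof}
We have $\widehat X\subset\overline\Omega\times\C^N$. Suppose that $\widehat X\neq X$. Then, for some $j$ and some $\lambda\in\C$, the function $\psi=\re\lambda(w_j-h_j(z))$ is positive somewhere on $\widehat X$, while it vanishes on $X$. For small $\epsilon>0$, the maximum of $\psi(x)+\epsilon|x|^2$ on $\widehat X$ is therefore attained at a point $p=(a,b)\notin X$. The function $\ell(x)=\epsilon|x|^2-\epsilon|x-p|^2$ is real affine, and $\psi+\ell$ has a strict maximum on $\widehat X$ at $p$.

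Choose a neighborhood $U$ of $a$ with $\Omega\cap U$ simply connected, and a vector $\nu$ such that $z+t\nu\in\Omega\cap U$ for all $z\in\overline\Omega$ near $a$ and all small $t>0$. (For $\D^n$ take $\nu=-a$. Otherwise take the inner normal if $a\in b\Omega$, and $\nu=0$ if $a\in\Omega$.) Write $\psi+\ell=\re F$ with $F$ holomorphic in $(\Omega\cap U)\times\C^N$, and let $B$ be a small ball about $p$. The functions $F_t(z,w)=F(z+t\nu,w)$ are holomorphic near $\widehat X\cap\overline B$, and $\re F_t\to\psi+\ell$ uniformly on this set as $t\to0^+$. Applying \eqref{rossi} to $e^{F_t}$ and letting $t\to0^+$ contradicts the strictness of the maximum.
\end{proof}

\section{Proof of Theorem \ref{polydisk}}

Suppose that the conclusion fails. By Lemma \ref{graph}, Proposition \ref{anti} provides a set $E\subset\cG_h(\overline{\D}{}^n)$. We will find a barrier for $E$.

Write $h=f+\bar g$ on $\D^n$. The forms $df_j=\partial h_j$ and $dg_j=\partial\bar h_j$ are bounded, so $f$ and $g$ extend continuously to $\overline{\D}{}^n$. By dilation they are uniform limits of polynomials there. Thus $\cP(E)$ contains both $g_j(z)$ and $\overline{g_j(z)}=w_j-f_j(z)$, and by (ii), $g$ is constant on $E$.

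Choose $p=(a,h(a))\in E$ so that the number $k$ of coordinates of $a$ of modulus $1$ is as small as possible. We may assume that these are $a_1,\dots,a_k$. Points of $E$ near $p$ satisfy $|z_j|<1$ for $j>k$, so by minimality they satisfy $|z_j|=1$ for $j\leq k$. Hence the function
\[
v=\sum_{j=1}^k(z_j-a_j)\Bigl(\frac1{z_j}-\frac1{a_j}\Bigr),
\]
which is holomorphic near $p$, equals $\sum_{j\leq k}|z_j-a_j|^2$ on $E$ near $p$. (If $k=0$, then $v=0$.)

The zeros of $v$ in $E$ near $p$ lie over points $z$ of the face
\[
\Phi=\{(a_1,\dots,a_k)\}\times\D^{n-k}
\]
with $g(z)=g(a)$. Being uniform limits of polynomials, $f$ and $g$ are holomorphic on $\Phi$. Lemma \ref{discrete}, applied in $\Phi$, shows that $a$ is isolated among these points; for $k=n$ this is trivial. So $v$ is a barrier for $E$ at $p$, contrary to (iii). \qed

\section{Proof of Theorem \ref{maximality}}

The opening reductions and the final appeal to Tornehave's theorem follow \cite{SW}. In between, the function \eqref{u} replaces the case analysis made there.

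Let $K=\cG_h(\Gamma^2)$. By Lemma \ref{graph}, $\widehat K=\cG_h(Y)$ for a compact set $Y\subset\overline{\D}{}^2$. We have $Y\neq\Gamma^2$. Otherwise Oka--Weil gives $\bar z_j=1/z_j\in\cP(K)$, and then $[z,h]_{\Gamma^2}=\cC(\Gamma^2)$ by Stone--Weierstrass.

If $h$ is holomorphic on a disk $\{\zeta\}\times\D$ or $\D\times\{\zeta\}$ with $|\zeta|=1$, we take this disk as $Z$. Assume that there is no such disk. Then
\begin{equation}\label{edge}
Y\cap b\D^2=\Gamma^2.
\end{equation}
Indeed, suppose that $(\zeta,\eta)\in Y$ with $|\zeta|=1>|\eta|$; the other case is symmetric. Multiplying polynomials by high powers of $(1+\bar\zeta z_1)/2$ shows that $(\zeta,\eta,h(\zeta,\eta))$ lies in the hull of $\cG_h(\{\zeta\}\times b\D)$. So the polynomials are not dense in the continuous functions on this curve. By Wermer's theorem, each $h_j(\zeta,\cdot)$ has the boundary values of a holomorphic function. It is also harmonic, as the uniform limit of $h_j(r\zeta,\cdot)$ for $r\to1$. Hence it is holomorphic, contrary to assumption.

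Now pick $a\in Y\cap\D^2$, write $h=f+\bar g$ on $\D^2$ with $g(a)=0$, and let $V=\{g=0\}\subset\D^2$. Since $h$ is not holomorphic on the boundary disks, $g\not\equiv0$, so $\dim V\leq1$. Let $U\Subset\D^2$ be a bidisk centered at a point $b\in V\cap Y$, and let $q(z)$ be a polynomial. Apply \eqref{rossi} with $B=U\times\C^N$ to $qe^{-ku}$, where $u$ is given by \eqref{u}, and let $k\to\infty$. As $u=|g|^2$ on the graph, we obtain
\begin{equation}\label{fiber}
|q(b)|\leq\max_{V\cap Y\cap bU}|q|.
\end{equation}

Let $V'$ be the set of points near which $V$ is a smooth curve. Taking $q=1$ shows that $V\cap Y$ has no isolated points. Since $V\setminus V'$ is discrete, $V'\cap Y$ is not empty. Near any $b\in V'\cap Y$, the curve $V$ is a graph over one coordinate, say $z_1$. For every small $r>0$ we can then choose $U$ so that $V\cap bU$ is the part of this graph over the circle $|z_1-b_1|=r$. If $Y$ omitted a point of $V\cap bU$, Runge's theorem would give a polynomial $q(z_1)$ violating \eqref{fiber}. So $V'\cap Y$ is open in $V'$, as well as closed.

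It follows that $Y$ contains a one-dimensional irreducible component $Z$ of $V$. On $Z$ we have $h=f$, and $\overline Z\setminus Z\subset\Gamma^2$ by \eqref{edge}. Finally, Tornehave's theorem \cite[Corollary 3.8.11]{Stout} states that a one-dimensional analytic subvariety $Z$ of $\D^2$ with $\overline Z\setminus Z\subset\Gamma^2$ is the intersection of $\D^2$ with an algebraic curve. \qed

\section{Proof of Theorem \ref{domain}}

Suppose that the conclusion fails. By Lemma \ref{graph}, Proposition \ref{anti} provides a set $E\subset\cG_h(\overline\Omega)$.

Let $a\in\Omega$, and write $h=f+\bar g$ on a ball about $a$, with $g(a)=0$. By Lemma \ref{discrete}, $a$ is an isolated zero of $g$. Hence \eqref{u} is a barrier at $(a,h(a))$ for every subset of the graph containing this point. By (iii), $(a,h(a))\notin E$.

Thus $E\subset\cG_h(b\Omega)$. Every continuous function on $E$ extends continuously to $\cG_h(b\Omega)$, where by hypothesis it is a uniform limit of polynomials. So $\cP(E)=\cC(E)$, contrary to (i). \qed

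\begin{remark}
The hypothesis $[z,h]_{b\Omega}=\cC(b\Omega)$ enters only in the last paragraph. Without it, the argument shows that every extreme annihilating measure, and hence every annihilating measure, is carried by $\cG_h(b\Omega)$. This recovers the description
\[
[z,h]_{\overline\Omega}=\{\varphi\in\cC(\overline\Omega):\varphi|_{b\Omega}\in[z,h]_{b\Omega}\}
\]
given in \cite[Theorem 1.1]{ISW} for the case that $h$ is holomorphic on no disk in $\Omega$.
\end{remark}

\end{document}
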